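\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathop{\mathbb E}\nolimits}
\newcommand{\T}{\mathbb T}
\newcommand{\grm}{\mathfrak m}
\newcommand{\grM}{\mathfrak M}
\newcommand{\grB}{\mathfrak B}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Almost proportional summands]{On Waring's problem with almost proportional summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G(k;\theta)$ be the least number $s$ from which onwards, for almost all proportions $\mu_1,\ldots,\mu_s$, every large integer $n$ takes the form $x_1^k+\ldots+x_s^k$ with $|x_i-(\mu_in)^{1/k}|\le n^{\theta/k}$. We prove that $G(k;\theta)$ has order of magnitude $k/\theta$, uniformly for $k\ge 2$ and $0<\theta<1$.
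\end{abstract}
\maketitle

\section{Introduction}
Wright \cite{Wri1934} initiated the study of Waring's problem with summands close to prescribed proportions of the number represented. Write $\Delta_s$ for the simplex of points $\bmu\in(0,1)^s$ with $\mu_1+\ldots+\mu_s=1$. Given $k\ge2$ and $0<\theta<1$, we call $\bmu\in\Delta_s$ \emph{$\theta$-admissible} if, for all large integers $n$, there are positive integers $x_i$ with
\begin{equation}\label{1.1}
n=x_1^k+\ldots+x_s^k,\qquad |x_i-(\mu_in)^{1/k}|\le n^{\theta/k}\quad(1\le i\le s).
\end{equation}
Let $G(k;\theta)$ be the least $s_0\ge 2$ such that almost every $\bmu\in\Delta_s$ is $\theta$-admissible whenever $s\ge s_0$. We determine the order of magnitude of this quantity in both parameters.

\begin{theorem}\label{theorem1.1}
There is an absolute constant $C$ such that, for $k\ge2$ and $0<\theta<1$,
$$1+(k-1)/\theta\le G(k;\theta)\le\lceil Ck/\theta\rceil.$$
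Indeed, when $s\ge Ck/\theta$, the points of $\Delta_s$ that are not $\theta$-admissible form a set of Hausdorff dimension at most $s-10\theta s/(Ck)$. When $s<1+(k-1)/\theta$, no point of $\Delta_s$ is $\theta$-admissible.
\end{theorem}

Exceptional proportions do occur when $\theta<1/2$, however large $s$ may be. For if $\mu_i=1/s$ for all $i$, then (\ref{1.1}) forces $s(n/s)^{1/k}$ to lie within $O(n^{(2\theta-1)/k})$ of the integer $x_1+\ldots+x_s$. For longer intervals our argument leaves no exceptions.

\begin{theorem}\label{theorem1.2}
With the same constant $C$, suppose that $s\ge Ck$ and $\theta=1-1/(Ck)$. Then every $\bmu\in\Delta_s$ is $\theta$-admissible.
\end{theorem}

Wright needed a number of summands exponential in $k$, and took $\theta$ close to $1$. For equal proportions, Daemen \cite{Dae2010a,Dae2010b} reached every $\theta>1/2$ with $O(k^2\log k)$ summands. The main conjecture in Vinogradov's mean value theorem \cite{BDG2016,Woo2019} brings the number of summands in such results down to about $k^2$. The recent preprint \cite{Prop2026} treats arbitrary proportions, for suitable $\theta<1$, with $k^2-k+O(\sqrt k)$ summands. We know of no earlier bound of the shape $o(k^2)$ for a fixed $\theta<1$, even for almost all proportions. We stress, however, that we obtain no asymptotic formula. Nor do we improve on the quadratic bound when $\theta$ is fixed and $\bmu$ is prescribed.

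The proof starts from the mean value estimate with which Chow and Dietmann \cite{CD2026} showed that $O(k)$ summands suffice in the unrestricted problem. That estimate rests on factorising the variables, and in an interval of length $X^\theta$ near $X$ only a factor of size at most $X^\theta$ can be chosen freely. Averaging over the position of the interval separates this small factor from a large cofactor $(y+h)^k-y^k$, which has no useful multiplicative structure. We show that $O(1/\theta)$ typical values of the cofactor nonetheless suffice to locate a frequency in the circle method. This depends on an inverse theorem for polynomials taking many values near to rationals, which we prove in \S3. The minor arcs are treated in \S4, and the major arcs in \S5.

Any statement containing $\eps$ is claimed for all $\eps>0$. Implied constants may depend on $k$, $s$, $\eps$ and the fixed parameters $\tau$ and $\kappa$ of \S2. We write $\T=\mathbb R/\mathbb Z$ and $e(z)=e^{2\pi iz}$. The integer part of $z$ is $[z]$, the distance from $z$ to $\mathbb Z$ is $\|z\|$, and $\E$ denotes an average over a finite set.

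\section{Preliminaries}
We first record the mean value estimate that we import.

\begin{lemma}\label{lemma2.1}
There is an absolute constant $C_0$ with the following property. For each $k\ge2$ there are an even integer $r$ with $4k\le r\le C_0k$, a number $c_k>0$, and, for all large $U$, a non-empty set of integers $\mathcal A(U)\subseteq[c_kU,U]$, such that
$$\int_\T\bigl|\E_{m\in\mathcal A(U)}e(\alpha m^k)\bigr|^r\d\alpha\ll U^{1/60-k}.$$
\end{lemma}

\begin{proof}
Theorem 1.2 of \cite{CD2026} supplies an integer $r$ at most an absolute constant times $k$, a number $d_k>0$, and sets $\mathcal A_k(U)\subseteq[1,U]\cap\mathbb Z$ of cardinality asymptotic to $d_kU$, for which
$$\int_\T\Bigl|\sum_{m\in\mathcal A_k(U)}e(\alpha m^k)\Bigr|^r\d\alpha\ll U^{r-k+4/k^2}.$$
This persists when $r$ is increased, so we may suppose $r$ to be even and at least $4k$. The integral then counts solutions of an equation, and does not increase when the elements below $d_kU/2$ are deleted. The lemma follows for $k\ge16$. For $k\le15$ we take $\mathcal A(U)=(U/2,U]\cap\mathbb Z$ and use Hua's lemma \cite[Lemma 2.5]{Vau1997}.
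\end{proof}

Our argument gives $G(k;\theta)=O(r/\theta)$ for any such $r$. Thus the older estimates for smooth Weyl sums (see \cite{BW2023}) would yield $O(\theta^{-1}k\log k)$ without appeal to \cite{CD2026}.

Fix $k$ and $r$ as above, numbers $0<\tau\le1/2$ and $0<\kappa<1/2$, and an integer
\begin{equation}\label{2.1}
s\ge10^4r/\tau.
\end{equation}
Put $t=4k$, $u=s-t$ and $A=\tau s/(1000r)$, so that $u\ge s/2$ and $A\ge10$. Let $X$ be large in terms of these quantities, and write
$$Y=X^\tau,\qquad N=X^{k-1}Y,\qquad H=\bigl[(Y/\log X)^{1/91}\bigr],$$
$$Q=H^7,\qquad P=H^{30},\qquad M=P^3,\qquad W=H^{2k},\qquad T=M^k=W^{45}.$$
Then $X^{\tau/92}\le H\le X^{\tau/91}$ and $MH\asymp Y/\log X$.

From now on $m$ runs over $\mathcal A(P^2)$, and $p$ over the primes in $(P/2,P]$, so that $c_kM/2\le mp\le M$. For $0\le z\le X$ we define
$$f_z(\alpha)=\E_{m,p}\frac1H\sum_{z/(mp)<y\le z/(mp)+H}e\bigl(\alpha(mpy)^k\bigr),\qquad
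g_z(\alpha)=\sum_{|x-z|\le Y}e(\alpha x^k).$$
Note that $f_z(\alpha)$ is a convex combination of terms $e(\alpha x^k)$ with $z<x\le z+MH$. When $z_1,\ldots,z_u\in[0,X]$ and $z_{u+1},\ldots,z_s\in[\kappa X,X]$, and $\grB\subseteq\T$ is measurable, put
\begin{equation}\label{2.2}
R(n;\grB)=\int_\grB\prod_{i\le u}f_{z_i}(\alpha)\prod_{i>u}g_{z_i}(\alpha)\,e(-n\alpha)\d\alpha.
\end{equation}
If $R(n;\T)\ne0$, then $n$ is the sum of the $k$th powers of positive integers $x_i$ with $|x_i-z_i|\le Y$.

Let $\grM$ be the union of the disjoint arcs $|\alpha-a/q|\le Q/N$ with $1\le a\le q\le Q$ and $(a,q)=1$, and let $\grm=\T\setminus\grM$. We call $(z_1,\ldots,z_u)\in[0,X]^u$ \emph{good} when
\begin{equation}\label{2.3}
\int_\grm|f_{z_1}(\alpha)\cdots f_{z_u}(\alpha)|\d\alpha\le(XN)^{-1}.
\end{equation}
In \S4 we show that all but a proportion $X^{-A}$ of points are good. In \S5 we show that $R(n;\grM)\gg Y^t/N$ for all $n$ near $z_1^k+\ldots+z_s^k$.

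\section{Polynomial values close to rationals}
Suppose that many values of a polynomial of degree $d$ lie near rationals with denominators at most $W$. Direct interpolation multiplies $d+1$ of these denominators together, and this would cost us a factor $k$ in the number of summands. The point of the next lemma is that its powers of $W$ do not depend on $d$. The idea of constructing an auxiliary polynomial whose values are small integers, and hence vanish, is familiar from the work of Coppersmith \cite{Cop1997}. Konyagin \cite{Kon1999} has related estimates for rational points near curves.

\begin{lemma}\label{lemma3.1}
Let $d,L,W,Z$ be positive integers, with $W$ large in terms of $d$, and with $L^d\le W$ and $L\le Z$. Let $\phi(y)=\phi_dy^d+\ldots+\phi_0$ have real coefficients. Suppose that at least $(4d+2)Z/L$ integers $y\in[1,Z]$ satisfy
\begin{equation}\label{3.1}
\min_{1\le q\le W}\|q\phi(y)\|\le W^{-40}.
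\end{equation}
Then $|\phi_d-a/q|\le W^{-26}Z^{-d}$ for some integers $a$ and $q$ with $1\le q\le W^8$.
\end{lemma}

\begin{proof}
In this proof, implied constants depend only on $d$. We claim that for every positive integer $w\le Z/L$, the number $\phi_dw^d$ lies within $W^{-28}$ of a fraction with denominator at most $W^8$.

The integers in $[1,Z]$ are covered by at most $2Z/L$ progressions $\{y_0+wl:0\le l<L\}$. One of these contains $2d+1$ solutions of (\ref{3.1}). Put $\psi(l)=\phi(y_0+wl)$ for this progression, and let $\mathcal L$ be the corresponding set of $2d+1$ values of $l$.

There are more than $(W^4)^{2d+1}$ polynomials of degree at most $d$ with integer coefficients in $[0,W^8]$. By the box principle, therefore, there are integer polynomials $B\ne0$ and $B^*$, of degrees at most $d$ and $2d$, such that the coefficients of $B$ are at most $W^8$ in modulus, and those of $E=B\psi-B^*$ are at most $W^{-4}$. For $0\le l<L$ we then have $B(l)\ll W^9$ and $E(l)\ll W^{-2}$.

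Given $l\in\mathcal L$, write $q\psi(l)=b+\eta$, with $1\le q\le W$, $b\in\mathbb Z$ and $|\eta|\le W^{-40}$. Then
$$bB(l)-qB^*(l)=qE(l)-\eta B(l)\ll W^{-1}.$$
The left hand side is an integer, so it vanishes. Hence $E(l)=\eta B(l)/q\ll W^{-31}$. The Lagrange basis polynomials for the nodes $\mathcal L$ have coefficients of modulus at most $(1+L)^{2d}\ll W^2$, and so every coefficient of $E$ is $O(W^{-29})$. If $B$ has leading term $B_jl^j$, then the coefficient of $l^{j+d}$ in $E$ differs from $B_j\phi_dw^d$ by an integer. The claim follows.

Take $w=1$, and write $\phi_d=a/q+\beta$ with $q\le W^8$ and $|\beta|\le W^{-28}$. Suppose that $|\beta|w^d\le W^{-28}$ and $2w\le Z/L$. The fraction that the claim attaches to $2w$ differs from $a(2w)^d/q$ by at most $(2^d+1)W^{-28}<W^{-16}$. These fractions are therefore equal, and $|\beta|(2w)^d\le W^{-28}$. By induction, this bound holds for the largest power of $2$ not exceeding $Z/L$. Thus $|\beta|\le W^{-28}(2L/Z)^d\le W^{-26}Z^{-d}$.
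\end{proof}

We return to the parameters of \S2, and put
$$Z=[4X/(c_kM)],\qquad V=Z^{k-1}H,\qquad\Omega=\{1,\ldots,Z\}\times\{1,\ldots,H\}.$$
To each pair $(y,h)\in\Omega$ we attach the integer $D=(y+h)^k-y^k$. Whenever we choose, count or average values of $D$, it is the underlying pairs that are meant. Observe that $Z\ge X^{1/2}$, that $1\le D\ll V$ and $D\le X^k$, and that
\begin{equation}\label{3.2}
TV\asymp N/\log X.
\end{equation}
We call $\gamma\in\T$ \emph{resonant} if at least $4kZ$ pairs in $\Omega$ satisfy
\begin{equation}\label{3.3}
\min_{1\le q\le W}\|q\gamma D\|\le W^{-40}.
\end{equation}

\begin{lemma}\label{lemma3.2}
Every resonant $\gamma$ has the form $a/q+\beta$, where $(a,q)=1$ and $q\le W^9$, and where $|\beta|D\le W^{-25}$ throughout $\Omega$.
\end{lemma}

\begin{proof}
For some $h$, at least $4kZ/H$ values of $y$ satisfy (\ref{3.3}). Apply Lemma \ref{lemma3.1} with $d=k-1$ and $L=H$ to $\phi(y)=\gamma((y+h)^k-y^k)$, for which $\phi_d=kh\gamma$. We obtain $\gamma=a/q+\beta$ with $q\le kHW^8\le W^9$ and $|\beta|\le W^{-26}Z^{1-k}$. Since $D\le WZ^{k-1}$, the lemma follows.
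\end{proof}

We also need to know that $D$ is usually large, and usually has little in common with a given integer.

\begin{lemma}\label{lemma3.3}
Suppose that $H^{-1/2}\le\delta\le H^{-1/r}$, and let $D_0\le X^k$ be a positive integer. Then each of the inequalities
$$D\ge\delta^{2k}V\qquad\text{and}\qquad(D,D_0)\le\delta^{-2k}$$
fails for at most a proportion $\delta/2$ of $\Omega$.
\end{lemma}

\begin{proof}
The first inequality holds when $y\ge\delta^2Z$ and $h\ge\delta^2H$. It therefore fails for a proportion at most $2\delta^2\le\delta/2$.

For the second, we note that the solutions of $x^k\equiv c\pmod q$ lie in $O(q^\eps)$ residue classes to a modulus at least $q^{1/k}$. Indeed, let $\varpi^l$ be a prime power exactly dividing $q$. If $\varpi^l\mid c$, then $\varpi^{\lceil l/k\rceil}\mid x$. Otherwise, solubility requires $\varpi^{kj}\,\|\,c$ for some $j$ with $kj<l$. Then $x/\varpi^j$ is a unit lying in one of at most $2k$ classes modulo $\varpi^{l-kj}$. So $x$ lies in one of at most $2k$ classes modulo $\varpi^{l-(k-1)j}$, and $l-(k-1)j\ge l/k$. Our assertion follows from the Chinese Remainder Theorem.

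On fixing $y$ and taking $x=y+h$, we see that $q\mid D$ for a proportion $O(q^\eps(q^{-1/k}+H^{-1}))$ of $\Omega$. Summing over the divisors $q>\delta^{-2k}$ of $D_0$, we obtain $O(X^\eps\delta^2)$. This is at most $\delta/2$, because $\delta\le X^{-\tau/(92r)}$.
\end{proof}

\section{The minor arc contribution}
We bound the integral in (\ref{2.3}) on average over the points $z_i$, in the spirit of the averaging over coefficients in \cite{BD2014}. Define
$$F_0(\alpha)=\E_me(\alpha m^k),\qquad F(\alpha)=\E_pF_0(\alpha p^k),$$
$$\Phi(\alpha)=\frac1X\int_0^X|f_z(\alpha)|^2\d z,\qquad\Psi(\alpha)=\E_\Omega|F(\alpha D)|.$$
For given $m$ and $p$, the integer $w=[z/(mp)]$ lies in $[0,Z-H]$, and takes each value on a set of $z$ of measure at most $M$. By Cauchy's inequality and positivity, therefore,
$$\Phi(\alpha)\le\frac MX\sum_{0\le w\le Z-H}\E_{m,p}\Bigl|\frac1H\sum_{w<y\le w+H}e\bigl(\alpha(mpy)^k\bigr)\Bigr|^2.$$
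The range of $w$ no longer depends on $m$ and $p$. We expand the square and average over these two variables first. Each pair in $\Omega$ arises at most $2H$ times among the off-diagonal terms, and $MZ\ll X$. Hence
\begin{equation}\label{4.1}
\Phi(\alpha)\ll H^{-1}+\Psi(\alpha).
\end{equation}

We use the large sieve inequality in the following form. If $\T$ is divided into $K$ equal arcs $I$, and $\Theta$ is a trigonometric polynomial of degree $O(K)$, then
\begin{equation}\label{4.2}
\sum_I\sup_I|\Theta|^2\ll K\int_\T|\Theta(\alpha)|^2\d\alpha.
\end{equation}
The second half of the next lemma is Vinogradov's bilinear argument (see \cite[Chapter 5]{Vau1997}). Davidson \cite[\S11]{Dav2026} has pointwise estimates of the same order of strength.

\begin{lemma}\label{lemma4.1}
One has $\int_\T|F(\alpha)|^{2r}\d\alpha\ll H^2/T$. Moreover, if $|F(\alpha)|\ge H^{-1/r}$, then $|\alpha-a/q|\le H^3/T$ for some integers $a$ and $q$ with $1\le q\le H^3$.
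\end{lemma}

\begin{proof}
Write $|F_0(\alpha)|^r=\sum_l\rho(l)e(\alpha l)$. The sum is over $l\ll P^{2k}$, and Lemma \ref{lemma2.1} gives $0\le\rho(l)\le\rho(0)\ll HP^{-2k}$. When $p_1\ne p_2$, the equation $p_1^kl_1+p_2^kl_2=0$ has $O(P^k)$ solutions in this range, and so
$$\int_\T|F_0(\alpha p_1^k)F_0(\alpha p_2^k)|^r\d\alpha\ll H^2P^{-3k}.$$
Also, by H\"older's inequality,
$$|F(\alpha)|^{2r}\ll(P^{-1}\log P)^r+\E_{p_1\ne p_2}|F_0(\alpha p_1^k)F_0(\alpha p_2^k)|^r.$$
The first assertion follows, since $r\ge4k$ and $T=P^{3k}$.

Now suppose that $|F(\alpha)|\ge H^{-1/r}$. By Dirichlet's theorem, $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le P^{2k}/4$ and $q|\beta|\le4P^{-2k}$. Only $O(1)$ of our primes divide $q$, and we discard them. By H\"older's inequality, the average of $|F_0(\alpha p^k)|^r$ over the others is $\gg H^{-1}$. On the other hand, (\ref{4.2}) with $K=P^{2k}$ gives $\sum_I\sup_I|F_0|^r\ll H$. Consequently, some arc of length $P^{-2k}$ contains $\alpha p^k$ for $\gg PH^{-2}/\log P$ primes $p\nmid q$.

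Any two of these primes satisfy
$$\|\alpha(p_1^k-p_2^k)\|\le P^{-2k}\le\frac1{4q}\qquad\text{and}\qquad|\beta(p_1^k-p_2^k)|\le\frac1{4q}.$$
It follows that $p_1^k\equiv p_2^k\pmod q$ and $|\beta(p_1^k-p_2^k)|\le P^{-2k}$. The primes thus occupy $O(q^\eps)$ classes modulo $q$, whence $PH^{-2}\ll X^\eps(1+P/q)$ and $q\ll X^\eps H^2$. Furthermore, two of them differ by $\gg PH^{-2}/\log P$, whence $\beta\ll X^\eps H^2/T$. This proves the second assertion.
\end{proof}

We transfer these estimates to $\Psi$, beginning with the pointwise bound. Let $\mathcal E(\alpha,\delta)$ be the set of pairs in $\Omega$ with $|F(\alpha D)|\ge\delta$. Since $|F|\le1$, this set has density at least $\delta$ in $\Omega$ whenever $\Psi(\alpha)\ge2\delta$.

\begin{lemma}\label{lemma4.2}
When $\alpha\in\grm$, one has $\Psi(\alpha)<2H^{-1/r}$.
\end{lemma}

\begin{proof}
Put $\delta=H^{-1/r}$, so that $\delta^{-2k}\le H^{1/2}$, and suppose that $\Psi(\alpha)\ge2\delta$. For each $D$ from $\mathcal E(\alpha,\delta)$, Lemma \ref{lemma4.1} supplies a fraction with $q_D\le H^3$ and $|\alpha D-a_D/q_D|\le H^3/T$. As $W\ge H^4$ and $T=W^{45}$, it follows that $\alpha$ is resonant. Write $\alpha=a/q+\beta$ as in Lemma \ref{lemma3.2}. Then
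$$|aD/q-a_D/q_D|\le2W^{-25}<(qq_D)^{-1},$$
so these fractions coincide. Hence $q\mid q_DD$ and $|\beta|D\le H^3/T$.

By Lemma \ref{lemma3.3}, we can choose $D_1$ and $D_2$ from $\mathcal E(\alpha,\delta)$ with $D_1\ge H^{-1/2}V$ and $(D_1,D_2)\le H^{1/2}$. Then $q\le q_{D_1}q_{D_2}(D_1,D_2)\le Q$, and (\ref{3.2}) gives $|\beta|\le H^{7/2}/(TV)\le Q/N$. Thus $\alpha\in\grM$.
\end{proof}

The following bound for the measure of the large values is the main step of the proof.

\begin{lemma}\label{lemma4.3}
When $H^{-1/2}\le\delta\le H^{-1/r}$, one has
$$\meas\{\alpha\in\T:\Psi(\alpha)\ge2\delta\}\ll\delta^{-144r/\tau}X^2/N.$$
\end{lemma}

\begin{proof}
Put $J=\lceil46/\tau\rceil+2$, so that $J\le48/\tau$ and $W^{J-2}\ge X^k$. Given $D_1,\ldots,D_j$, write
$$\grB_j(\lambda)=\{\gamma\in\T:\|\gamma D_i\|\le\lambda\ (1\le i\le j)\}.$$
We say that a $J$-tuple is \emph{separating} if $\meas\grB_J(1/T)\le2\delta^{-4k}/(TV)$. We claim that whenever $\mathcal E\subseteq\Omega$ has density at least $\delta$, the set $\mathcal E^J$ contains at least $(\delta|\Omega|/2)^J$ separating tuples.

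To prove this, we choose the entries from $\mathcal E$ one at a time. We require that $D_1\ge\delta^{2k}V$, and then that $(D_1,D_2)\le\delta^{-2k}$. Suppose that $D_1,\ldots,D_j$ have been chosen, with $2\le j<J$. If every element of $\grB_j(1/T)$ is resonant, we choose $D_{j+1}$ freely. Otherwise we fix a non-resonant $\gamma_j\in\grB_j(1/T)$, and require that
\begin{equation}\label{4.3}
\|q\gamma_jD_{j+1}\|>W^{-40}\qquad(1\le q\le W).
\end{equation}
This excludes a proportion at most $4k/H\le\delta/2$ of $\Omega$. In view of Lemma \ref{lemma3.3}, there are at least $\delta|\Omega|/2$ choices at every step. It remains to show that each resulting tuple is separating.

Suppose that $\grB_J(1/T)$ contains a non-resonant element. Then so does each $\grB_j(1/T)$, and (\ref{4.3}) was imposed for all $j$ with $2\le j<J$. Put $\lambda_j=W^{-41}-jW^{-44}$, and consider the translates
$$q\gamma_j+\grB_{j+1}(\lambda_{j+1})\qquad(1\le q\le W).$$
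They are disjoint, by (\ref{4.3}). They lie in $\grB_j(\lambda_j)$, because $\|q\gamma_jD_i\|\le W/T=W^{-44}$ for $i\le j$. Therefore $\meas\grB_{j+1}(\lambda_{j+1})\le W^{-1}\meas\grB_j(\lambda_j)$, and so
$$\meas\grB_J(\lambda_J)\le W^{2-J}\le X^{-k}.$$
However, $\grB_J(\lambda_J)$ contains an interval about $0$ of length $\gg W^{-41}/V=W^4/(TV)$. By (\ref{3.2}) this length exceeds $X^{-k}$, a contradiction.

Thus every $\gamma\in\grB_J(1/T)$ is resonant, and has the form $a/q+\beta$ given by Lemma \ref{lemma3.2}. For $i=1,2$ we have $\|aD_i/q\|\le T^{-1}+W^{-25}<1/q$. Hence $q\mid(D_1,D_2)$, and then $|\beta|\le1/(TD_1)$. It follows that
$$\meas\grB_J(1/T)\le\frac{2(D_1,D_2)}{TD_1}\le\frac{2\delta^{-4k}}{TV},$$
which proves the claim.

By (\ref{4.2}) and Lemma \ref{lemma4.1}, the set on which $|F|\ge\delta$ is covered by $O(H^2\delta^{-2r})$ arcs of length $1/T$. Fix a separating tuple, and arcs $I_1,\ldots,I_J$ from this cover. The points $\alpha$ with $\alpha D_j\in I_j$ for all $j$ lie in a single translate of $\grB_J(1/T)$. Consequently, the set of $\alpha$ for which this tuple belongs to $\mathcal E(\alpha,\delta)^J$ has measure
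$$\ll(H^2\delta^{-2r})^J\delta^{-4k}/(TV).$$
We sum over all separating tuples, of which there are at most $|\Omega|^J$. By the claim, each $\alpha$ with $\Psi(\alpha)\ge2\delta$ is counted at least $(\delta|\Omega|/2)^J$ times. The measure that we seek is therefore
$$\ll H^{2J}\delta^{-(2r+1)J-4k}/(TV).$$
Finally, $H^{2J}\le X^{96/91}$ and $(2r+1)J+4k\le3rJ\le144r/\tau$. The lemma follows from (\ref{3.2}).
\end{proof}

\begin{lemma}\label{lemma4.4}
The points of $[0,X]^u$ that are not good have measure at most $X^{u-A}$.
\end{lemma}

\begin{proof}
Put $v=u/2$, so that $v\ge s/4\ge288r/\tau$ by (\ref{2.1}). By Schwarz's inequality, the mean over $[0,X]^u$ of the integral in (\ref{2.3}) is at most $\int_\grm\Phi(\alpha)^v\d\alpha$.

By Lemma \ref{lemma4.2}, each $\alpha\in\grm$ satisfies either $\Psi(\alpha)<4H^{-1/2}$, or else $2\delta\le\Psi(\alpha)<4\delta$ for some $\delta=2^{-i}H^{-1/r}\ge H^{-1/2}$ with $i\ge1$. From (\ref{4.1}) and Lemma \ref{lemma4.3} we obtain
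$$\int_\grm\Phi(\alpha)^v\d\alpha\ll H^{-v/2}+\frac{X^2}N\sum_\delta\delta^{v/2}\ll\frac{X^2}NH^{-v/(2r)}.$$
In the last step we used the bound $H^{v/4}\ge X^{\tau v/368}\ge X^k\ge N$. By Markov's inequality, the proportion of points that are not good is $O(X^{3-\tau s/(736r)})$. Since $A\ge10$, we have $\tau s/(736r)>A+7/2$, and the lemma follows.
\end{proof}

\section{The major arc contribution and the proofs of the theorems}
The $t$ sums $g_z$ control the major arcs unaided, so we need no information about the distribution of the sets $\mathcal A(U)$.

\begin{lemma}\label{lemma5.1}
Suppose that $(z_1,\ldots,z_u)$ is good, and that $z_{u+1},\ldots,z_s\in[\kappa X,X]$. Then every integer $n$ with $|n-z_1^k-\ldots-z_s^k|\le\kappa^kN/4$ has the form $x_1^k+\ldots+x_s^k$, with positive integers $x_i$ satisfying $|x_i-z_i|\le Y$.
\end{lemma}

\begin{proof}
The integers $x$ occurring in $f_z$ satisfy $x^k-z^k\ll N/\log X$. Hence $R(n;\grM)$ is a convex combination of the real numbers
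$$I(l)=\int_\grM\prod_{i>u}g_{z_i}(\alpha)\,e(-l\alpha)\d\alpha,\qquad\text{with}\quad\Bigl|l-\sum_{i>u}z_i^k\Bigr|\le\kappa^kN/2.$$
We show that $I(l)\gg Y^t/N$ for all such integers $l$. Write
$$S(q,a)=\sum_{x=1}^qe(ax^k/q)\qquad\text{and}\qquad v_z(\beta)=\int_{z-Y}^{z+Y}e(\beta\xi^k)\d\xi.$$
For $\alpha=a/q+\beta\in\grM$, partial summation in each residue class modulo $q$ gives
$$g_z(\alpha)-q^{-1}S(q,a)v_z(\beta)\ll q(1+N|\beta|)\ll Q^2.$$
As $\meas\grM\ll Q^3/N$, these errors contribute $O(Q^5Y^{t-1}/N)=o(Y^t/N)$ to $I(l)$. When $\kappa X\le z\le X$, integration by parts yields $v_z(\beta)\ll Y(1+N|\beta|)^{-1}$. Also, $S(q,a)\ll q^{1-1/k}$ when $(a,q)=1$, by \cite[Theorem 4.2]{Vau1997}. We may therefore complete the sum over $q$ and the integral over $\beta$, and find that
$$I(l)=\mathfrak S(l)\mathfrak J(l)+o(Y^t/N),\qquad\text{where}\quad\mathfrak J(l)=\int_{\mathbb R}\prod_{i>u}v_{z_i}(\beta)\,e(-l\beta)\d\beta.$$
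Here $\mathfrak S(l)$ is the singular series for sums of $t=4k$ $k$th powers, so that $\mathfrak S(l)\gg1$ uniformly in $l$ (see \cite[Chapter 4]{Vau1997}).

By Fourier inversion, $\mathfrak J(l)$ is the value at $l$ of the convolution of the $t$ functions equal to $k^{-1}\lambda^{1/k-1}$ for $(z_i-Y)^k\le\lambda\le(z_i+Y)^k$, and to $0$ elsewhere. The $i$th of these is $\gg X^{1-k}$ when $|\lambda-z_i^k|\le\kappa^kN$. Thus $\mathfrak J(l)\gg X^{t(1-k)}N^{t-1}=Y^t/N$.

We conclude that $R(n;\grM)\gg Y^t/N$. By (\ref{2.2}) and (\ref{2.3}), meanwhile, $R(n;\grm)\ll Y^t/(XN)$. Hence $R(n;\T)>0$, as required.
\end{proof}

We prove both theorems with $C=2\cdot10^4C_0$. Suppose that $\bmu\in\Delta_s$ satisfies $\mu_i\ge(2\kappa)^k$ for all $i$. Given a large integer $n$, let $X$ be the power of $2$ with $X/2<n^{1/k}\le X$, and put $\xi_i=(\mu_in)^{1/k}$. Then $\xi_i\in[\kappa X,X]$ and $\xi_1^k+\ldots+\xi_s^k=n$.

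\begin{proof}[Proof of Theorem \ref{theorem1.1}]
Suppose that $s\ge Ck/\theta$, and take $\tau=\theta/2$. Then (\ref{2.1}) holds, and $A\ge10\theta s/(Ck)$. Put $K=\lceil(X\log X)/Y\rceil$, so that $X^{1/2}\le K\le X$, and divide $[0,X]^u$ into cubes of side $X/K$. By Lemma \ref{lemma4.4}, at most $X^{-A}K^u$ of these contain no good point.

If the cube containing $(\xi_1,\ldots,\xi_u)$ contains a good point $(z_1,\ldots,z_u)$, we put $z_i=\xi_i$ for $i>u$. Then $n-\sum_iz_i^k\ll N/\log X$. Lemma \ref{lemma5.1} gives a representation with $|x_i-\xi_i|\le2Y\le n^{\theta/k}$, which is a solution of (\ref{1.1}).

Whenever (\ref{1.1}) is insoluble, therefore, $(\xi_1,\ldots,\xi_s)$ lies in one of at most $X^{-A}K^s\le K^{s-A}$ cubes of side $X/K$. This family of cubes depends on $X$, but not otherwise on $n$ or $\bmu$. Now $\mu_i=\xi_i^k/(\xi_1^k+\ldots+\xi_s^k)$, and this map has Lipschitz constant $O(1/X)$ on $[\kappa X,X]^s$. So the points $\bmu$ under consideration for which (\ref{1.1}) is insoluble for some $n\in((X/2)^k,X^k]$ are covered by at most $K^{s-A}$ sets of diameter $O(1/K)$.

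A point that is not $\theta$-admissible lies in this cover for infinitely many $X$. For each $\sigma>s-A$, the series $\sum K^{s-A-\sigma}$, taken over the powers $X$ of $2$, converges. The points in question thus form a set of Hausdorff dimension at most $s-A$. Letting $\kappa$ run through a sequence tending to $0$, we obtain the same bound on all of $\Delta_s$. Since $s-A<s-1$, almost every point of $\Delta_s$ is $\theta$-admissible.

In the other direction, suppose that some $\bmu\in\Delta_s$ is $\theta$-admissible. The solutions of (\ref{1.1}) with $n\le X^k$ lie within $O(X^\theta)$ of a line segment of length $O(X)$, so they number $O(X^{1+\theta(s-1)})$. They represent $\gg X^k$ distinct integers, and hence $s\ge1+(k-1)/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1.2}]
Take $\tau=1/2$, so that (\ref{2.1}) holds and $A=s/(2000r)$, and choose $\kappa$ small enough in terms of $\bmu$. Put $L=X^{1-1/(2000r)}$. The box $\prod_{i\le u}[\xi_i-L,\xi_i]$ lies in $[0,X]^u$, and its measure exceeds $X^{u-A}$ because $u<s$. By Lemma \ref{lemma4.4} it contains a good point $(z_1,\ldots,z_u)$.

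Put $z_i=\xi_i$ for $u<i<s$, and define $z_s>0$ by $z_1^k+\ldots+z_s^k=n$. Then $\xi_s\le z_s\le X$ and $z_s-\xi_s\ll L$. Lemma \ref{lemma5.1} gives a representation of $n$ with $x_i-\xi_i\ll L$ for all $i$. Since $1/(2000r)\ge10/(Ck)$, this is a solution of (\ref{1.1}) once $n$ is large.
\end{proof}

\end{document}
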